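\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\mathrm d}
\newcommand{\dk}{d_{\mathsf K}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal normal approximation for Gibbs processes]{Optimal normal approximation for Gibbs processes\\ via local resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

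\begin{abstract}
We prove a Berry--Esseen theorem with the optimal rate for score sums of Gibbs point processes. It improves the known bounds in three respects. First, it has no logarithmic factor, which answers a question of Hirsch, Otto and Svane. Second, it replaces non-percolation of a dominating model by polynomial mixing of the process itself. Third, it allows signed scores with $3+\varepsilon$ moments and polynomial stabilization. For stationary models, we show that the variance is of volume order unless the add-one cost vanishes. Counterexamples show that third moments do not suffice and that, without locality of the interaction, a logarithmic loss can occur even under exponential mixing.
\end{abstract}

\maketitle

\section{Introduction}

Gibbs point processes are standard models for interacting points in spatial statistics and statistical physics. Their functionals rarely have a tractable distribution. Inference in large windows therefore rests on central limit theorems (CLTs), and its accuracy is governed by the Kolmogorov distance to the normal law. For a sum $H$ of stabilizing scores of a Poisson process in a window $Q$, with variance of volume order, this distance is $O(|Q|^{-1/2})$ \cite{LSY,LPS,TY}, as in the classical Berry--Esseen theorem.

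For Gibbs processes, rates were derived from perfect simulation in \cite{SY,XY}. Hirsch, Otto and Svane \cite{HOS} used disagreement coupling to reach all finite-range interactions below the percolation threshold of a dominating Poisson process. Their bound is a constant times
\begin{equation}\label{eq:old}
|Q|(\log|Q|)^{2d}\Var(H)^{-3/2}.
\end{equation}
In \cite{HOS2}, they extended the method to marked processes and to repulsive pair potentials of infinite range. Three limitations remain.
\begin{enumerate}
\item All these bounds contain a power of $\log|Q|$. Whether it can be avoided for Gibbs processes is stated as an open problem in \cite[Section 3]{HOS2}.
\item They need a subcritical branching or percolation model, although mixing is known far beyond this regime \cite{GJMPPS}. The results of \cite{CX,CXY} need only mixing, but concern the Wasserstein distance. The bounds of \cite{CXY} lose a factor $(\log|Q|)^{3d}$ under exponential decay and a power of $|Q|$ under polynomial decay.
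\item In \cite{HOS}, the scores must be nonnegative, have sixth moments and stabilize exponentially, and a vanishing score must remain zero when points are added. Moreover, a lower bound on the variance has to be supplied separately.
\end{enumerate}

We address these points as follows.
\begin{enumerate}
\item Theorem \ref{thm:1} removes the logarithm from \eqref{eq:old}, whatever the order of the variance. It holds for all locally stable Gibbs processes whose interactions and mixing coefficients decay at a sufficiently high polynomial rate, and for real-valued, polynomially stabilizing scores with $3+\varepsilon$ moments.
\item Theorem \ref{thm:2} gives, for stationary models, a necessary and sufficient condition for the variance to be of volume order.
\item Theorem \ref{thm:3} shows that the moment exponent is sharp, and that mixing alone does not remove the logarithm.
\end{enumerate}

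The proof is Fourier-analytic. At low frequencies, we use the differential equation method of Tikhomirov \cite{Tik}, expanded far enough that the localization scale enters only terms of higher order. At high frequencies, we condition on the configuration outside many separated boxes. This device is classical in local limit theorems for Gibbs fields \cite{DT}. G\"otze and Hipp \cite{GH} combined both methods to derive Edgeworth expansions under mixing, an approximate Markov property and a conditional Cram\'er condition; see \cite{Jen} for random fields and the Strauss process, and \cite{Lah} for polynomial mixing. Conditioning also underlies Jirak's Berry--Esseen theorem for functions of i.i.d.\ sequences \cite{Jir}. The main additional ingredient here is Proposition \ref{pr:cramer}, which replaces the Cram\'er condition. It deduces from the variance alone that resampling a box damps the characteristic function, on exactly the range of frequencies that the optimal bound requires.

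Section \ref{sec:mod} states the results and Section \ref{sec:exa} gives examples. Section \ref{sec:res} develops the resampling estimates. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}. Appendix \ref{sec:app} verifies the Markov-type condition for Gibbs processes.

\section{Model and main results}\label{sec:mod}

\subsection{Conditions on the Gibbs process}

We consider simple point processes $\X$ on $\R^d\times\mathbb M$ with finitely many points over each bounded subset of $\R^d$. The mark space $\mathbb M$ is a standard Borel probability space, possibly a singleton, and $\lambda$ is the product of Lebesgue measure and the mark distribution. We identify $B\subseteq\R^d$ with $B\times\mathbb M$. We write $|B|$ for its volume, $B_r(B)$ for its closed Euclidean $r$-neighborhood, $\X(B):=\#(\X\cap B)$ and $\FF(B):=\sigma(\X\cap B)$. For $z\in\Z^d$ and integers $r\ge0$, let
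\[
\La_{z,r}:=z+[-r-\tfrac12,r+\tfrac12)^d .
\]
The unit cubes $\La_z:=\La_{z,0}$ are called \emph{cells}. The norm of $L^s(\P)$ is $\|\cdot\|_s$.

The process $\X$ is a \emph{Gibbs process} with Papangelou intensity (PI) $\kappa$ if the GNZ equation
\[
\E\sum_{x\in\X}f(x,\X)=\int\E\big[f(x,\X\cup\{x\})\kappa(x,\X)\big]\lambda(\dd x)
\]
holds for all measurable $f\ge0$. As usual, $\kappa(\{x_1,\dots,x_k\},\psi):=\prod_i\kappa(x_i,\psi\cup\{x_1,\dots,x_{i-1}\})$ is required to be independent of the ordering. For bounded $B$, let $\X(B,\psi)$ be the process with density proportional to $\kappa(\cdot,\psi)$ with respect to the Poisson process of intensity $\lambda$ on $B$. By the DLR equations, its law is the conditional law of $\X\cap B$ given $\X\sm B=\psi$; see \cite{Der,LO}.

Fix $K\ge1$ and $\gamma>0$. We impose three conditions, for all $z\in\Z^d$, all integers $1\le\ell\le r$ and all $\FF(\La_{z,r})$-measurable $F$ with values in $[-1,1]$:
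\begin{align}
\big\|\E[F\mid\FF(\La_{z,4r}\sm\La_{z,2r})]-\E F\big\|_1&\le Kr^{-\gamma},\tag{M1}\label{M1}\\
\big\|\E[F\mid\FF(\La_{z,\ell}^c)]-\E[F\mid\FF(\La_{z,2r}\sm\La_{z,\ell})]\big\|_1&\le Kr^{-\gamma},\tag{M2}\label{M2}\\
\E[\X(\La_z)^\gamma]&\le K.\tag{M3}\label{M3}
\end{align}
Condition \eqref{M1} is $\alpha$-mixing between a cube and a surrounding shell. It follows from the exponential decay of dependence assumed in \cite{CX}. It concerns only the law of $\X$, so we assume neither uniqueness of the Gibbs measure nor uniformity in boundary conditions. Condition \eqref{M2} is an approximate Markov property in the spirit of \cite{GH}. For a finite interaction range, its left-hand side vanishes once $r$ exceeds that range.

For the usual Gibbs models, only \eqref{M1} needs to be checked. We say that the PI satisfies \emph{condition} (G) if $\kappa\le\alpha_0<\infty$ and there are $K_0<\infty$ and a measurable function $\pi\ge0$ such that, for all $x$, $\psi'\subseteq\psi$, $z$ and $r\ge1$,
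\begin{gather}
\kappa(x,\psi)\wedge\kappa(x,\psi')\ge\Big(1-\sum_{y\in\psi\sm\psi'}\pi(x,y)\Big)_+\big(\kappa(x,\psi)\vee\kappa(x,\psi')\big),\label{eq:G1}\\
\int_{\La_{z,r}}\int_{\La_{z,2r}^c}\pi(x,y)\,\lambda(\dd y)\lambda(\dd x)\le K_0r^{-\gamma}.\label{eq:G2}
\end{gather}

\begin{proposition}[Gibbs processes are approximately Markov]\label{pr:G}
A Gibbs process whose PI satisfies {\rm(G)} satisfies \eqref{M2} and \eqref{M3} with $K=K(\alpha_0,K_0,\gamma)$.
\end{proposition}

\subsection{Conditions on the functional and main results}

For a bounded Borel set $Q$ and a measurable real-valued score function $g$, let
\[
H:=\sum_{x\in\X\cap Q}g(x,\X).
\]
We assume that there are measurable functions $g_r$ such that, for all $z\in\Z^d$ and all integers $r\ge1$,
\begin{align}
\E\sum_{x\in\X\cap\La_z}|g(x,\X)|^p&\le K,\tag{S1}\label{S1}\\
\E\sum_{x\in\X\cap\La_z}\big(|g(x,\X)-g_r(x,\X\cap B_r(x))|\wedge1\big)&\le Kr^{-\gamma}.\tag{S2}\label{S2}
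\end{align}
Approximation by short-range scores, in place of a stabilization radius, is also used in \cite{CXY,TY}. If $\Var(H)>0$, we write
\[
\dk(H):=\sup_{u\in\R}\Big|\P\Big(\frac{H-\E H}{\sqrt{\Var(H)}}\le u\Big)-\P(N(0,1)\le u)\Big|.
\]

\begin{theorem}[Optimal normal approximation]\label{thm:1}
Let $p\in(3,4]$ and $\gamma\ge1000d/(p-3)$. Let $\X$ satisfy \eqref{M1}--\eqref{M3}; for instance, let $\X$ be a Gibbs process satisfying {\rm(G)} and \eqref{M1}. Let $g$ satisfy \eqref{S1} and \eqref{S2}. Then, for every bounded Borel set $Q$ with $\Var(H)>0$,
\[
\dk(H)\le C\,\frac{|B_1(Q)|}{\Var(H)^{3/2}},\qquad C=C(d,p,K).
\]
\end{theorem}

Since $C$ depends only on $d$, $p$ and $K$, both $\X$ and $g$ may vary with $Q$. This covers finite-volume processes and scores $g(x,\X\cap Q)$ whenever they satisfy the conditions uniformly. The windows admitted in \cite{HOS} satisfy $|B_1(Q)|\le2|Q|$ as soon as $|Q|\ge e$.

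If the variance is of volume order, the resulting rate $|Q|^{-1/2}$ cannot be improved. Indeed, by Chebyshev's inequality, an integer-valued $H$ with variance $\sigma^2$ has an atom of mass at least $3/(16\sigma+4)$, so that
\begin{equation}\label{eq:lower}
\dk(H)\ge3/(32\sigma+8).
\end{equation}

Next, we determine when the variance is of volume order. Put $Q_k:=\La_{0,k}$ and $H_k(\varphi):=\sum_{x\in\varphi\cap Q_k}g(x,\varphi)$. Let $\nu$ be the measure $\kappa(x,\X(\omega))\lambda(\dd x)\P(\dd\omega)$.

\begin{theorem}[Variance dichotomy]\label{thm:2}
In the setting of Theorem \ref{thm:1}, let $\X$ be a stationary Gibbs process and let $g$ be translation-invariant. Then $|Q_k|^{-1}\Var(H_k(\X))$ converges to some $s^2\in[0,\infty)$, and the add-one cost
\[
D_x:=\lim_{k\to\infty}\big(H_k(\X\cup\{x\})-H_k(\X)\big)
\]
exists $\nu$-almost everywhere. We have $s^2=0$ if and only if $D_x=0$ $\nu$-almost everywhere. In all other cases, $\dk(H_k(\X))=O(|Q_k|^{-1/2})$.
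\end{theorem}

For Poisson input, criteria in terms of the add-one cost go back to \cite{PY}. Sufficient conditions for Gibbs input are given in \cite{XY}.

Our last result concerns the hypotheses of Theorem \ref{thm:1}. Let $\beta(A,B)$ be the total variation distance between the law of $(\X\cap A,\X\cap B)$ and the product of its marginals.

\begin{theorem}[Sharpness of the conditions]\label{thm:3}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge2$. There are $c,C>0$, a point process $\X$ on $\R^d$ with PI in $[1/3,3]$, and cubes $W_k$ with $|W_k|\to\infty$, such that $\beta(A,B)\le Ce^{-c\dist(A,B)}$ for all Borel sets $A,B$, $\Var(\X(W_k))/|W_k|\to1$, and, for large $k$,
\[
\dk(\X(W_k))\ge c\,(\log|W_k|)^{(d-1)/2}\,|W_k|^{-1/2}.
\]
\item[(b)] Let $\X$ be a unit-intensity Poisson process, and let $p\in[3,4]$ and $\gamma>0$ satisfy $\gamma(p-3)<2dp$. For some $K$, the ratio $\dk(H)\Var(H)^{3/2}/|B_1(Q)|$ is unbounded over cubes $Q$ and scores satisfying \eqref{S1} and \eqref{S2}.
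\end{enumerate}
\end{theorem}

By (a), condition \eqref{M2} cannot be dropped, even for $g\equiv1$. The example is not stationary, and we do not know whether a stationary one exists. By (b), Theorem \ref{thm:1} fails at $p=3$ for every $\gamma$, and the order $d/(p-3)$ of the exponent in \eqref{S2} is correct. We have not optimized the factor $1000$.

\section{Examples}\label{sec:exa}

For $\kappa\le\alpha_0$, condition \eqref{M1} can be checked as follows. Let $A=\La_{z,r}$ and $W=\La_{z,2r}$, and suppose that all boundary conditions $\psi$ satisfy
\begin{equation}\label{eq:infl}
\dtv\big(\X(W,\psi)\cap A,\ \X(W,\varnothing)\cap A\big)\le\sum_{y\in\psi}I(y,A).
\end{equation}
By the DLR and GNZ equations, $\E[F\mid\FF(W^c)]$ is then within $2\alpha_0\int_{W^c}I(y,A)\lambda(\dd y)$ of a constant in $L^1$. The left-hand side of \eqref{M1} is at most twice this quantity.

\subsection{Gibbs processes below a percolation threshold}

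The models of \cite{HOS2} have bounded PI and are of two types. In the first, $\kappa(x,\psi)$ depends only on the points $y\in\psi$ with $x\sim y$, for a symmetric relation $\sim$. Then \eqref{eq:G1} holds with $\pi(x,y)=\one\{x\sim y\}$. In the second, $\kappa(x,\psi)=\alpha_0\exp(-\sum_{y\in\psi}v(x,y))$ with a symmetric $v\ge0$, and \eqref{eq:G1} holds with $\pi=1-e^{-v}$.

Consider the graph on a Poisson process of intensity $\alpha_0\lambda$ in which $x$ and $y$ are joined independently with probability $\pi(x,y)$. The quantitative CLT of \cite{HOS2} assumes exponential decay, averaged over marks, both for the tails of $\pi$ and for the tails of the cluster diameters in this graph. The first assumption gives \eqref{eq:G2} for every $\gamma$.

The disagreement couplings of \cite[Theorem 6.3]{LO} and \cite{HOS2} realize $\X(W,\psi)$ and $\X(W,\varnothing)$ as subsets of the Poisson process in $W$ that differ only on clusters attached to $\psi$. Hence \eqref{eq:infl} holds with $I(y,A)$ equal to the probability that the cluster of an added point $y$ reaches $A$. The second assumption thus gives \eqref{M1} for every $\gamma$.

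The finite-range models of \cite{HOS} are the case where $x\sim y$ means $|x-y|\le r_0$, with $r_0$ subcritical. There, the cluster diameters have exponential tails by \cite{DRT}.

\subsection{Gibbs processes beyond the percolation threshold}

Let $v\ge0$ be a pair potential on $\R^d$ such that $1-e^{-v(x,y)}$ decays exponentially in $|x-y|$, and assume that
\[
\alpha_0\sup_{\int f^2=1}\iint f(x)f(y)\big(e^{-v(x,y)}-1\big)\,\dd x\,\dd y<1.
\]
G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite[Theorem 1.7]{GJMPPS} show that adding a boundary point $y$ changes the finite-volume law in $A$ by at most $C|A|e^{-c\dist(y,A)}$ in total variation, uniformly in the other boundary points. Adding the points of $\psi$ one at a time gives \eqref{eq:infl}. So (G) and \eqref{M1} hold for every $\gamma$.

For hard discs with exclusion distance $r_0$, this covers $\alpha_0|B_{r_0}(0)|<7.55$, whereas the percolation threshold is numerically about $4.51$. For hard spheres, the gain grows exponentially with $d$. For $1-e^{-v(x,y)}=e^{-|x-y|^2}$, all activities are covered. These facts are taken from \cite[Section 1.1]{GJMPPS}.

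\subsection{Score functions}

Let $\kappa\le\alpha_0$. By the GNZ equation, \eqref{S1} follows from $\sup_x\E|g(x,\X\cup\{x\})|^p<\infty$. Similarly, if $g$ has a stabilization radius $R$ in the sense of \cite{HOS}, then \eqref{S2} with $g_r=g$ follows from $\sup_x\P(R(x,\X\cup\{x\})>r)=O(r^{-\gamma})$. Thus, Theorem \ref{thm:1} covers all scores admitted in the quantitative CLT of \cite{HOS}, including the Voronoi and nearest neighbor edge lengths treated there.

The Euler characteristic of the \v Cech complex of radius $\rho$ on $\X\cap Q$ is an example with signed scores. Its score at $x$ is the sum of $(-1)^{\#T-1}/\#T$ over the simplices $T\ni x$. This score has finite range and is bounded in modulus by $2^{\X(B_{2\rho}(x))}$, which has all moments.

The score $g(x,\varphi)=\sum_{y\in\varphi\sm\{x\}}(1+|x-y|)^{-\gamma-d}$ has no stabilization radius, but it satisfies \eqref{S1} and \eqref{S2} by the GNZ equation. Its add-one cost is positive on nonempty configurations. Hence Theorem \ref{thm:2} gives the rate $|Q_k|^{-1/2}$ whenever $\X$ has positive intensity.

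\section{Local resampling}\label{sec:res}

In Sections \ref{sec:res}--\ref{sec:p2}, the hypotheses of Theorem \ref{thm:1} are in force. Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $d,p,K$. Distances $|z-w|$ between lattice points are taken in the maximum norm. Set
\[
\delta:=\frac{p-3}2\in(0,\tfrac12],\qquad q:=3+\delta,\qquad p':=3+\frac{3\delta}2,\qquad\eta:=\frac{80d}\delta,
\]
so that $3<q<p'<p$ and $\gamma\ge6\eta$. Until Section \ref{ss:cramer}, the Borel set $Q$ may be unbounded. Let $Y_z$ be the centered version of $\sum_{x\in\X\cap Q\cap\La_z}g(x,\X)$, and put
\[
Y_z^r:=\E[Y_z\mid\FF(\La_{z,r})],\qquad P_{z,\ell}:=\E[\,\cdot\mid\FF(\La_{z,\ell}^c)].
\]
The operator $P_{z,\ell}$ averages over a resampling of the box $\La_{z,\ell}$.

We use two elementary facts. First, if $Z'$ is $\mathcal G$-measurable and $s\ge1$, then
\begin{equation}\label{eq:proj}
\|Z-\E[Z\mid\mathcal G]\|_s\le2\|Z-Z'\|_s.
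\end{equation}
Second, $\|Z\|_s\le\|Z\|_1^a\|Z\|_{p'}^{1-a}$ for $1\le s\le p'$, where $a=(p'-s)/(s(p'-1))$. Here $a\ge1/4$ for $s=2$, and $a\ge\delta/20$ for $s=q$. Hence, if $\|Z\|_{p'}\le C$ and $\|Z\|_1\le Cr^{-4\eta}$, then
\begin{equation}\label{eq:int}
\|Z\|_2\le Cr^{-\eta}\quad\text{and}\quad\|Z\|_q\le Cr^{-3d}.
\end{equation}

\subsection{Decorrelation and moment bounds}

\begin{lemma}[Unbounded observables]\label{lem:unb}
Let $F$ be complex-valued and $\FF(\La_{z,r})$-measurable, and let $1\le\ell\le r$. Then
\[
\|P_{z,2r}F-\E F\|_1+\big\|P_{z,\ell}F-\E[F\mid\FF(\La_{z,2r}\sm\La_{z,\ell})]\big\|_1\le C\|F\|_3\,r^{-4\eta}.
\]
\end{lemma}

\begin{proof}
If $|F|\le1$, both terms are $O(r^{-6\eta})$. For the second, this is \eqref{M2}. For the first, combine \eqref{M1} with \eqref{M2}, applied with both $\ell$ and $r$ replaced by $2r$. In general, assume $\|F\|_3=1$. Apply the bounded case to $r^{-2\eta}F\one\{|F|\le r^{2\eta}\}$, and note that $\E[|F|\one\{|F|>r^{2\eta}\}]\le r^{-4\eta}$.
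\end{proof}

\begin{lemma}[Cell sums]\label{lem:cell}
We have $\|Y_z\|_{p'}\le C$, and both $Z=Y_z-Y_z^r$ and $Z=P_{z,r}Y_z$ satisfy \eqref{eq:int} for $r\ge1$. Moreover,
\begin{equation}\label{eq:mom}
|\E[Y_zY_w]|\le C(1+|z-w|)^{-\eta},\qquad\sum_{v,w\in\Z^d}|\E[Y_zY_vY_w]|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Summing over $x\in\X\cap\La_z$, we have $\sum|g|\le\X(\La_z)(\sum|g|^p)^{1/p}$. Since $1/p'-1/p\ge\delta/30\ge1/\gamma$, H\"older's inequality, \eqref{M3} and \eqref{S1} give $\|Y_z\|_{p'}\le C$.

Let $\bar g_r:=(-M)\vee g_r\wedge M$ with $M=r^{2\eta}$. With the arguments as in \eqref{S2},
\[
|g-\bar g_r|\le|g|\one\{|g|>M\}+2M(|g-g_r|\wedge1).
\]
By \eqref{S1} and \eqref{S2}, the sum of the right-hand side over $\X\cap\La_z$ has expectation $O(r^{-4\eta})$. The sum of $\bar g_r$ over $\X\cap Q\cap\La_z$ is $\FF(\La_{z,r})$-measurable, so \eqref{eq:proj} gives $\|Y_z-Y_z^r\|_1\le Cr^{-4\eta}$. For $r\ge2$ and $r'=\lfloor r/2\rfloor$, Lemma \ref{lem:unb} then yields
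\[
\|P_{z,r}Y_z\|_1\le\|Y_z-Y_z^{r'}\|_1+\|P_{z,2r'}Y_z^{r'}\|_1\le Cr^{-4\eta}.
\]
The case $r=1$ is trivial, so both variables satisfy \eqref{eq:int}.

If $r=\lfloor|z-w|/3\rfloor\ge1$, then $Y_w^r$ is $\FF(\La_{z,r}^c)$-measurable. Therefore,
\[
\E[Y_zY_w]=\E[(P_{z,r}Y_z)Y_w^r]+\E[Y_z(Y_w-Y_w^r)]=O(r^{-\eta}).
\]
Finally, consider a triple $u_1,u_2,u_3$ of diameter $\rho\ge5$. One of its points, say $u_1$, is at distance at least $\rho/2$ from the other two. With $r=\lfloor\rho/5\rfloor$, we obtain
\[
|\E[Y_{u_1}Y_{u_2}Y_{u_3}]|\le\big|\E[(P_{u_1,r}Y_{u_1})Y_{u_2}^rY_{u_3}^r]\big|+C\max_i\|Y_{u_i}-Y_{u_i}^r\|_3\le C\rho^{-3d}.
\]
There are $O(\rho^{2d-1})$ triples of diameter $\rho$ containing $z$, which proves \eqref{eq:mom}.
\end{proof}

The next lemma shows that resampling a box around $z$ captures almost all of the covariance between $Y_z$ and the total sum.

\begin{lemma}[Resampling a box]\label{lem:res}
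For $L\ge1$, the series $\Gamma_{z,L}:=\sum_w(Y_w-P_{z,L}Y_w)$ converges absolutely in $L^q$, and
\[
\|\Gamma_{z,L}\|_q\le CL^d,\qquad\Big|\sum_w\E[Y_zY_w]-\E[Y_z\Gamma_{z,L}]\Big|\le CL^{d-\eta}.
\]
\end{lemma}

\begin{proof}
If $|w-z|>2L$ and $r=\lfloor|w-z|/2\rfloor$, then $Y_w^r$ is $\FF(\La_{z,L}^c)$-measurable. By \eqref{eq:proj} and Lemma \ref{lem:cell},
\begin{equation}\label{eq:far}
\|Y_w-P_{z,L}Y_w\|_2\le C|w-z|^{-\eta},\qquad\|Y_w-P_{z,L}Y_w\|_q\le C|w-z|^{-3d}.
\end{equation}
This gives the convergence and the first bound. The difference in the second bound equals $\sum_w\E[Y_zP_{z,L}Y_w]$. For $|w-z|\le2L$, the summand is $\E[(P_{z,L}Y_z)Y_w]=O(L^{-\eta})$. For $|w-z|>2L$, it is $O(|w-z|^{-\eta})$ by \eqref{eq:far} and \eqref{eq:mom}.
\end{proof}

\subsection{A substitute for the Cram\'er condition}\label{ss:cramer}

Now let $Q$ be bounded, and put
\[
V:=\{z\in\Z^d\colon\La_z\cap Q\ne\varnothing\},\qquad n:=\#V,\qquad S:=\sum_{z\in V}Y_z=H-\E H.
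\]
Let $\sigma^2:=\Var(H)>0$ and $\theta:=1\wedge(\sigma^2/n)$. By \eqref{eq:mom},
\begin{equation}\label{eq:var}
\sigma^2\le Cn,\qquad\text{and hence}\qquad c\sigma^2/n\le\theta\le\sigma^2/n.
\end{equation}

\begin{proposition}[Damping by resampling]\label{pr:cramer}
There are constants $C_0\ge1$ and $c_0\in(0,1]$ with the following property. Let $L:=\lceil C_0\theta^{-\delta/(10d)}\rceil$ and $v_z(t):=1-\E|P_{z,L}e^{itS}|^2$. Then
\[
\sum_{z\in V}v_z(t)\ge cn\theta^2t^2\qquad\text{for }0\le t\le c_0\theta.
\]
\end{proposition}

\begin{proof}
Since $\eta-d\ge10d/\delta$, we have $L^{d-\eta}\le\theta/C_0$. Also, $\Gamma_{z,L}=S-P_{z,L}S$. By Lemma \ref{lem:res}, we can therefore fix $C_0$ so large that
\begin{equation}\label{eq:half}
\sum_{z\in V}\E[Y_z(S-P_{z,L}S)]\ge\sigma^2-CnL^{d-\eta}\ge n\theta/2.
\end{equation}

Fix $z$. On an extension of the probability space, let $S'$ be a variable that, conditionally on $\FF(\La_{z,L}^c)$, is independent of $\X$ and distributed as $S$. Then $\Delta:=S-S'$ satisfies
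\[
\E[Y_z\Delta]=\E[Y_z(S-P_{z,L}S)],\qquad\|\Delta\|_q\le CL^d,\qquad\E[1-\cos(t\Delta)]=v_z(t).
\]
We use $|u-\sin u|\le C|u|^{2+\delta}$ and $\sin^2u\le2(1-\cos u)$. As $2+\delta=q-1$, H\"older's inequality gives
\[
t\,\E[Y_z\Delta]\le\|Y_z\|_2\|\sin(t\Delta)\|_2+Ct^{2+\delta}\|Y_z\|_q\|\Delta\|_q^{2+\delta}\le C\sqrt{v_z(t)}+Ct^{2+\delta}L^{3d}.
\]
Here $L^{3d}\le(2C_0)^{3d}\theta^{-\delta}$ and $t^{1+\delta}\le c_0\theta^{1+\delta}$. So the last term is at most $t\theta/4$ if $c_0$ is small enough. Summing over $z$ and using \eqref{eq:half}, we get $\sum_z\sqrt{v_z(t)}\ge cn\theta t$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:1} -- optimal normal approximation}\label{sec:p1}

Every cell that meets $Q$ has volume at least $c$ inside $B_1(Q)$, so $n\le C|B_1(Q)|$. It thus suffices to show $\dk(H)\le Cn/\sigma^3$. By \eqref{eq:var}, $n/\sigma^3\ge cn^{-1/2}$, so we may assume that $n$ exceeds any fixed constant. Put
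\[
m:=\lceil n^{\delta/(40d)}\rceil,\qquad\tilde Y_z:=Y_z^m,\qquad\tilde S:=\sum_{z\in V}\tilde Y_z,\qquad f(t):=\E e^{it\tilde S}.
\]
Then $m^d\le Cn^{\delta/40}\le Cn^{1/80}$ and $m^{-\eta}\le n^{-2}$. By Lemma \ref{lem:cell},
\begin{equation}\label{eq:SS}
\|S-\tilde S\|_2\le C/n.
\end{equation}
Let $r\ge m$. If $F$ is $\FF(\La_{z,r})$-measurable with $\|F\|_3\le C$, and $G$ is $\FF(\La_{z,2r}^c)$-measurable with $|G|\le C$, then Lemma \ref{lem:unb} gives
\begin{equation}\label{eq:dec}
\E[FG]=\E F\,\E G+O(n^{-8}).
\end{equation}

\begin{lemma}[Low frequencies]\label{lem:low}
On $[0,n^{-1/5}]$, we have $f'(t)=(-\sigma^2t+b(t))f(t)+\varepsilon(t)$ with continuous functions satisfying
\[
|b(t)|\le C_1nt^2,\qquad|\varepsilon(t)|\le C(n^{7/10}t^2+n^{-1}).
\]
\end{lemma}

\begin{lemma}[High frequencies]\label{lem:high}
If $n^{-1/5}\le t\le c_0\theta$, then $|f(t)|\le C/n$.
\end{lemma}

We first deduce the theorem and then prove the two lemmas.

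\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $T:=\theta\min\{c_0,1/(2C_1)\}\le1$ and $T_1:=T\wedge n^{-1/5}$. Esseen's smoothing inequality \cite[Section XVI.3]{Fel} states that
\[
\dk(H)\le C\int_0^T\big|\E e^{itS}-e^{-\sigma^2t^2/2}\big|\frac{\dd t}t+\frac C{\sigma T}.
\]
The last term is $O(n/\sigma^3)$ by \eqref{eq:var}. By \eqref{eq:SS}, replacing $\E e^{itS}$ by $f(t)$ changes the integral by $O(1/n)$.

Let $B(t):=\int_0^tb(u)\,\dd u$. For $0\le u\le t\le T_1$, we have $|b(u)|\le\sigma^2u/2$, and so $|B(t)-B(u)|\le\sigma^2(t^2-u^2)/4$. Solving the differential equation gives
\[
f(t)=e^{-\sigma^2t^2/2+B(t)}+\int_0^te^{-\sigma^2(t^2-u^2)/2+B(t)-B(u)}\varepsilon(u)\,\dd u.
\]
Since $|e^B-1|\le|B|e^{|B|}$ and $\int_0^tu^2e^{-\sigma^2(t^2-u^2)/4}\dd u\le2t/\sigma^2$, it follows that
\[
\big|f(t)-e^{-\sigma^2t^2/2}\big|\le C\big(nt^3e^{-\sigma^2t^2/4}+n^{7/10}\sigma^{-2}t+n^{-1}t\big).
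\]
Hence $[0,T_1]$ contributes $O(n/\sigma^3+n^{1/2}/\sigma^2+1/n)$ to the integral. This is $O(n/\sigma^3)$ by \eqref{eq:var}.

If $T_1<T$, then $\theta\ge n^{-1/5}$, and so $\sigma^2t^2\ge n^{2/5}$ on $[T_1,T]$. By Lemma \ref{lem:high}, this interval contributes $O(n^{-1}\log n)$, which is again $O(n/\sigma^3)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
We expand each term of $f'(t)=i\sum_{z\in V}\E[\tilde Y_ze^{it\tilde S}]$. Fix $z$. Put $m_0:=0$, $U_0:=0$ and $A_0:=\tilde Y_z$, and for $1\le j\le5$ let
\[
m_j:=4^jm,\qquad U_j:=\sum_{|w-z|\le m_j}\tilde Y_w,\qquad\xi_j:=e^{it(U_j-U_{j-1})}-1,\qquad A_j:=A_{j-1}\xi_j.
\]
Telescoping gives
\begin{equation}\label{eq:tel}
\tilde Y_ze^{it\tilde S}=\sum_{j=0}^4A_je^{it(\tilde S-U_{j+1})}+A_5e^{it(\tilde S-U_5)}.
\end{equation}
Write $\tau:=tm^d$. Then $\|tU_j\|_q\le C\tau$ and $\|A_j\|_q\le C$. Since $t\le n^{-1/5}$, we also have
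\begin{equation}\label{eq:tau}
\tau\le C,\qquad\tau^{2+\delta}\le Ct^2n^{-\delta/5+3\delta/40}\le Ct^2.
\end{equation}

\medskip\noindent{\bf Decoupling.}
The variable $A_j$ is $\FF(\La_{z,m_j+m})$-measurable. Each $\tilde Y_w$ with $|w-z|>m_{j+1}$ is $\FF(\La_{z,m_{j+1}-m}^c)$-measurable, and $m_{j+1}-m\ge2(m_j+m)$. So \eqref{eq:dec} applies to each summand in the sum in \eqref{eq:tel}. It also applies to the pair $|A_2|$ and $|\xi_4\xi_5|$, which gives
\[
\E|A_5|\le2\,\E|A_2|\,\E|\xi_4\xi_5|+O(n^{-8})=O(\tau^4+n^{-8}).
\]
As $\E A_0=0$, we obtain
\begin{equation}\label{eq:exp}
\E[\tilde Y_ze^{it\tilde S}]=a_zf(t)+\E[G_ze^{it\tilde S}]+O(\tau^4+n^{-8}),
\end{equation}
where
\[
a_z:=\sum_{j=1}^4\E[A_j]\,\E e^{-itU_{j+1}},\qquad G_z:=\sum_{j=1}^4\E[A_j]\big(e^{-itU_{j+1}}-\E e^{-itU_{j+1}}\big).
\]

\medskip\noindent{\bf The terms $G_z$.}
Since $|\E A_j|\le C\tau$ for $j\ge1$, we have $\|G_z\|_2\le C\tau^2$. Moreover, $G_z$ is centered, bounded by $C$ and $\FF(\La_{z,m_5+m})$-measurable. By \eqref{eq:dec}, $\E[G_z\overline{G_w}]=O(n^{-8})$ whenever $|z-w|>3(m_5+m)$. Therefore,
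\begin{equation}\label{eq:Gz}
\Big\|\sum_{z\in V}G_z\Big\|_2\le C(nm^d\tau^4+n^{-6})^{1/2}\le C(n^{7/10}t^2+n^{-3}).
\end{equation}

\medskip\noindent{\bf The coefficients $a_z$.}
The $U_j$ are centered, so $\E e^{-itU_j}=1+O(\tau^2)$. Hence $a_z=\sum_{j=1}^4\E A_j+O(\tau^3)$. For real $u_1,u_2,u_3$, each of
\[
\big|e^{iu_1}-1-iu_1+u_1^2/2\big|,\qquad\big|(e^{iu_1}-1)(e^{iu_2}-1)+u_1u_2\big|,\qquad\prod_{j\le3}|e^{iu_j}-1|
\]
is at most $C\max_j|u_j|^{2+\delta}$. By H\"older's inequality,
\[
a_z=it\,\E[\tilde Y_zU_1]-\tfrac12t^2\,\E[\tilde Y_zU_1^2]-t^2\,\E[\tilde Y_zU_1(U_2-U_1)]+O(\tau^{2+\delta}).
\]
The two third moments are bounded independently of $m$. Indeed, by Lemma \ref{lem:cell}, each has modulus at most
\[
\sum_{|v-z|,|w-z|\le m_2}|\E[\tilde Y_z\tilde Y_v\tilde Y_w]|\le\sum_{v,w}|\E[Y_zY_vY_w]|+Cm^{2d}m^{-3d}\le C.
\]
Together with \eqref{eq:tau}, this shows that $b(t):=i\sum_z(a_z-it\,\E[\tilde Y_zU_1])$ is $O(nt^2)$. It is clearly continuous.

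Lemma \ref{lem:cell} also gives $\E[\tilde Y_zU_1]=\E[Y_zS]+O(m^{d-\eta})$, and $ntm^{d-\eta}\le\tau/n$. Hence $i\sum_za_z=-\sigma^2t+b(t)+O(1/n)$. Now sum \eqref{eq:exp} over $z$, and use \eqref{eq:Gz} and $n\tau^4\le Cn^{1+1/20-2/5}t^2\le Cn^{7/10}t^2$. This gives the asserted bound on the continuous function $\varepsilon(t):=f'(t)-(-\sigma^2t+b(t))f(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:high}]
The hypothesis implies $\theta\ge n^{-1/5}$. So the integer $L$ of Proposition \ref{pr:cramer} satisfies $L\le2C_0n^{\delta/(50d)}\le m$ for large $n$. Split $V$ into residue classes modulo $19m\Z^d$. By Proposition \ref{pr:cramer}, some class $J$ satisfies
\begin{equation}\label{eq:class}
\sum_{z\in J}v_z(t)\ge cm^{-d}n\theta^2t^2\ge cn^{1/5-1/80}\ge cn^{1/6}.
\end{equation}
For $z\in J$, let
\[
R_z:=\sum_{|w-z|\le2m}\tilde Y_w,\qquad\phi_z:=\E\big[e^{itR_z}\mid\FF(\La_{z,6m}\sm\La_{z,L})\big],
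\]
and put $R_*:=\tilde S-\sum_{z\in J}R_z$. Since $R_z$ is $\FF(\La_{z,3m})$-measurable, Lemma \ref{lem:unb} gives
\begin{equation}\label{eq:phi}
\|P_{z,L}e^{itR_z}-\phi_z\|_1\le Cn^{-8}.
\end{equation}

For each $z\in J$, the variables $R_*$, $R_w$ and $\phi_w$ with $w\in J\sm\{z\}$ are $\FF(\La_{z,L}^c)$-measurable. In $f(t)=\E[e^{itR_*}\prod_{z\in J}e^{itR_z}]$, we may thus replace the factors $e^{itR_z}$ by $\phi_z$ one at a time. By \eqref{eq:phi}, each replacement costs $O(n^{-8})$. Next, for $w\in J\sm\{z\}$, the variable $\phi_w$ is $\FF(\La_{z,12m}^c)$-measurable, so \eqref{eq:dec} splits off the factors $|\phi_z|$ one at a time. Altogether,
\[
|f(t)|\le\E\prod_{z\in J}|\phi_z|+Cn^{-7}\le\prod_{z\in J}\E|\phi_z|+Cn^{-7}.
\]
As $\tilde S-R_z$ is $\FF(\La_{z,L}^c)$-measurable, we have $|P_{z,L}e^{itR_z}|=|P_{z,L}e^{it\tilde S}|$. By \eqref{eq:phi} and \eqref{eq:SS},
\[
\E|\phi_z|\le\E|P_{z,L}e^{itS}|+C/n\le\sqrt{1-v_z(t)}+C/n\le\exp\big(-v_z(t)/2+C/n\big).
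\]
Since $\#J\le n$, \eqref{eq:class} yields $|f(t)|\le C\exp(-cn^{1/6})+Cn^{-7}\le C/n$.
\end{proof}

\section{Proof of Theorem \ref{thm:2} -- variance dichotomy}\label{sec:p2}

We apply Lemmas \ref{lem:cell} and \ref{lem:res} with $Q=\R^d$. The field $(Y_z,\Gamma_{z,L})_{z\in\Z^d}$ is stationary, and $S_k:=\sum_{|z|\le k}Y_z$ is the centered version of $H_k(\X)$. By \eqref{eq:mom}, $|Q_k|^{-1}\E S_k^2\to s^2:=\sum_w\E[Y_0Y_w]$. If $s^2>0$, the rate follows from Theorem \ref{thm:1}. It remains to construct $D_x$ and to characterize the case $s^2=0$.

\begin{lemma}[Degenerate variance]\label{lem:deg}
We have $s^2=0$ if and only if $\Gamma_{0,L}=0$ almost surely for all $L\ge1$.
\end{lemma}

\begin{proof}
If all $\Gamma_{0,L}$ vanish, then $s^2=0$ by Lemma \ref{lem:res} with $L\to\infty$. Conversely, fix $L$ with $v:=\E\Gamma_{0,L}^2>0$, and write $\Gamma_z:=\Gamma_{z,L}$.

Let $w\in\Z^d$ satisfy $r:=\lfloor|w|/6\rfloor\ge2L$. By \eqref{eq:far}, Lemmas \ref{lem:unb} and \ref{lem:cell}, and \eqref{eq:int}, the variable $\Gamma_0$ is within $Cr^{d-\eta}$ in $L^2$ of
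\[
\sum_{|u|\le r}\big(Y_u^r-\E[Y_u^r\mid\FF(\La_{0,4r}\sm\La_{0,L})]\big).
\]
This sum is $\FF(\La_{w,L}^c)$-measurable. It is therefore orthogonal to $\Gamma_w$, because $P_{w,L}\Gamma_w=0$. As $\eta>2d$, it follows that $M:=\sum_w|\E[\Gamma_0\Gamma_w]|<\infty$. Hence $\Sigma_k:=\sum_{|z|\le k}\Gamma_z$ satisfies $\E\Sigma_k^2\le M|Q_k|$.

On the other hand, $\E[S_k\Gamma_z]=\E[(S_k-P_{z,L}S_k)\Gamma_z]$. By \eqref{eq:far}, this is bounded uniformly in $k$ and $z$, and tends to $v$ as $k-|z|\to\infty$. Thus $|Q_k|^{-1}\E[S_k\Sigma_k]\to v$, and the Cauchy--Schwarz inequality gives $s^2\ge v^2/M>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $\P(\X\in\mathcal N)=0$, then the GNZ equation shows that
\begin{enumerate}
\item[(i)] $\X\cup\{x\}\notin\mathcal N$ holds $\nu$-almost everywhere, and
\item[(ii)] almost surely, $\X\sm\{x\}\notin\mathcal N$ for all $x\in\X$.
\end{enumerate}
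Fix $L$ and let $B:=\La_{0,L}$. Write $P_{0,L}H_k(\X)=\bar H_k(\X\sm B)$ and $h_k(\varphi):=H_k(\varphi)-\bar H_k(\varphi\sm B)$. By the absolute convergence in Lemma \ref{lem:res}, $h_k$ converges outside a null set of the law of $\X$ to a function $h$ with $h(\X)=\Gamma_{0,L}$. For $x\in B$, the functionals $h_k$ and $H_k$ have the same add-one cost. By (i), the limit
\[
D_x=h(\X\cup\{x\})-h(\X)
\]
thus exists $\nu$-almost everywhere on $\{x\in B\}$. If $\Gamma_{0,L}=0$ almost surely, then it vanishes there, again by (i).

Conversely, let $D_x=0$ $\nu$-almost everywhere. By the GNZ equation, almost surely $h(\X)=h(\X\sm\{x\})$ for all $x\in\X\cap B$. By (ii), this identity can be iterated, so $h(\X)=h(\X\sm B)$ almost surely. Hence $\Gamma_{0,L}=P_{0,L}\Gamma_{0,L}=0$. Since $L$ was arbitrary, Lemma \ref{lem:deg} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:3} -- sharpness of the conditions}\label{sec:p3}

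For part (a), we perturb the law of the number of Poisson points in a cube by an oscillation. This perturbation becomes almost invisible once a small part of the cube is hidden.

\begin{proof}[Proof of Theorem \ref{thm:3}(a)]
Let $\chi(u):=\frac12\int\cos(su)\zeta(s)\,\dd s$, where $\zeta$ is a smooth probability density supported in $[1/2,1]$. Then $\chi$ is a Schwartz function with $|\chi|\le1/2$, and $\chi\ge1/4$ on $[0,1]$. Choose disjoint cubes $W_k$, $k\ge1$, of volume $n=n_k:=2^{dk}$. Suppressing the index $k$, put
\[
w:=\lceil(\log n)^{(d-1)/2}\rceil,\qquad h(j):=\chi((j-n)/w).
\]
Let $\PP$ be a unit-intensity Poisson process and $N:=\PP(W_k)$. Let $\X\cap W_k$ have density $(1+h(N))/(1+\E h(N))$ with respect to $\PP\cap W_k$. Outside the cubes, let $\X$ be a unit-intensity Poisson process, and take all these parts independent. The PI of $\X$ is either $1$ or of the form $(1+h(j+1))/(1+h(j))$, so it lies in $[1/3,3]$.

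Since $\sup_j\P(N=j)\le Cn^{-1/2}$, we have
\begin{equation}\label{eq:h1}
\E\big[|N-n|^a|h(N)|\big]\le Cw^{a+1}n^{-1/2},\qquad a=0,1,2.
\end{equation}
If $N'$ is Poisson with mean $v$, then its characteristic function gives
\begin{equation}\label{eq:h2}
\sup_j|\E h(j+N')|\le\sup_{1/2\le s\le1}e^{-v(1-\cos(s/w))}\le e^{-v/(10w^2)}.
\end{equation}

\medskip\noindent{\bf Mixing.}
Let $\rho:=\dist(A,B)>0$. By independence, $\beta(A,B)\le\sum_k\beta(A\cap W_k,B\cap W_k)$, and only cubes that meet both sets contribute. Such a cube contains a point at distance exactly $\rho/2$ from $A$. The open ball of radius $\rho/2$ around this point misses $A\cup B$. As $\rho$ is at most the diameter of $W_k$, the set $U:=(A\cup B)\cap W_k$ satisfies $|W_k\sm U|\ge c\rho^d$.

The density of $\X\cap U$ with respect to $\PP\cap U$ is $(1+\bar h)/(1+\E\bar h)$, where $\bar h:=\E[h(N)\mid\PP\cap U]$. Since $\PP\cap A$ and $\PP\cap B$ are independent, \eqref{eq:h1} and \eqref{eq:h2} give
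\[
\beta(A\cap W_k,B\cap W_k)\le3\,\dtv(\X\cap U,\PP\cap U)\le6\,\E|\bar h|\le C\min\big\{wn^{-1/2},e^{-c\rho^d/w^2}\big\}.
\]
If $\rho\le\log n$, then $wn^{-1/2}\le Cn^{-1/6}e^{-\rho/6}$. If $\rho>\log n$, then $\rho^d/w^2\ge\rho/4\ge(\rho+\log n)/8$. In both cases, the bound is at most $Cn_k^{-c}e^{-c\rho}$. Summing over $k$ proves the mixing estimate.

\medskip\noindent{\bf Lower bound.}
By \eqref{eq:h1}, $\E h(N)=o(1)$, and $\X(W_k)$ has mean $n+o(1)$ and variance $(1+o(1))n$. Since $h\ge1/4$ on $(n,n+w]$, Stirling's formula gives
\[
\P\big(n<\X(W_k)\le n+w\big)\ge\big(\tfrac54+o(1)\big)\frac w{\sqrt{2\pi n}}.
\]
The normal law with the same mean and variance gives this interval mass at most $(1+o(1))w/\sqrt{2\pi n}$. Hence $\dk(\X(W_k))\ge cw/\sqrt n$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(b)]
Tile $\R^d$ by cubic blocks $B$ of $k^d$ cells. In each block, fix a set $A_B$ of volume $k^{-\gamma}$. With $a:=k^{d+\gamma/p}$, define
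\[
g(x,\varphi):=\frac{a\,\one\{\varphi(A_B)\ge1\}}{\varphi(B)},\qquad x\in\varphi\cap B.
\]
We bound the indicator by $\varphi(A_B)$ and apply the Mecke formula. For a cell $\La_z\subseteq B$, this shows that the left-hand side of \eqref{S1} is at most
\[
\E\Big[(\X(\La_z)+1)\Big(\frac{k^d}{\X(B)+1}\Big)^p\Big].
\]
This is bounded uniformly in $k$, by the Cauchy--Schwarz inequality and $\E(\X(B)+1)^{-8}\le8!\,k^{-8d}$. For $r\ge\sqrt d\,k$, the left-hand side of \eqref{S2} vanishes with $g_r=g$. For smaller $r$, take $g_r=0$. The left-hand side is then at most $\E[\X(\La_z)\X(A_B)]\le2k^{-\gamma}\le2d^{\gamma/2}r^{-\gamma}$. So both conditions hold with $K$ independent of $k$.

Let $Q$ be a cube made up of $M$ blocks. Then $H/a$ is binomial with parameters $M$ and $1-e^{-k^{-\gamma}}$, so $\Var(H)\ge ca^2k^{-\gamma-d}|B_1(Q)|$. For large $M$, \eqref{eq:lower} applied to $H/a$ gives $\dk(H)\ge ca\Var(H)^{-1/2}$. Therefore,
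\[
\frac{\dk(H)\Var(H)^{3/2}}{|B_1(Q)|}\ge ca^3k^{-\gamma-d}=c\,k^{2d-\gamma(p-3)/p},
\]
which tends to infinity with $k$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{pr:G}}\label{sec:app}

By the GNZ equation, the $j$th factorial moment of $\X(\La_z)$ is at most $\alpha_0^j$. This gives \eqref{M3}.

For \eqref{M2}, put $B:=\La_{z,\ell}$ and $W:=\La_{z,2r}$, and fix a configuration $\psi$ in $B^c$. For finite $\varphi\subseteq B$, let
\[
\kappa_1(\varphi):=\kappa(\varphi,\psi),\qquad\kappa_2(\varphi):=\kappa(\varphi,\psi\cap W),\qquad u(\varphi):=\sum_{x\in\varphi}\sum_{y\in\psi\sm W}\pi(x,y).
\]
Applying \eqref{eq:G1} to each factor gives $\kappa_1\wedge\kappa_2\ge(1-u)_+(\kappa_1\vee\kappa_2)$. Let $\Pi$ be the law of the Poisson process of intensity $\lambda$ on $B$. Put $Z_i:=\int\kappa_i\,\dd\Pi$, and choose $j$ with $Z_j=Z_1\vee Z_2$. Then
\[
\dtv\big(\X(B,\psi),\X(B,\psi\cap W)\big)\le1-\int\frac{\kappa_1\wedge\kappa_2}{Z_j}\,\dd\Pi\le\int\frac{u\kappa_j}{Z_j}\,\dd\Pi\le\alpha_0\sum_{y\in\psi\sm W}\int_B\pi(x,y)\lambda(\dd x).
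\]
The last step uses that both finite-volume processes have intensity measure at most $\alpha_0\lambda$.

For $\psi=\X\sm B$, the right-hand side has expectation at most $\alpha_0^2K_0r^{-\gamma}$, by the GNZ equation and \eqref{eq:G2}. By the DLR equations, $\E[F\mid\FF(B^c)]$ is therefore within $2\alpha_0^2K_0r^{-\gamma}$ in $L^1$ of an $\FF(W\sm B)$-measurable variable. Now \eqref{eq:proj} gives \eqref{M2} with the constant $4\alpha_0^2K_0$.\qed

\end{document}
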